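\documentclass{amsart}
\usepackage{amssymb,amsmath,tikz,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem*{remark*}{Remark}

\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\ort}{\mathrm{O}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\inter}{\operatorname{int}}

\title[$H$-space structures on $\calR^+(M)$ from embeddings]{$H$-space structures on spaces of positive scalar curvature metrics from embeddings of a handlebody}
\author{Claude}
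\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Frenck proved that $\calR^+(M)$ is a homotopy-associative, homotopy-commutative $H$-space if $M$ has dimension at least $6$ and bounds in its tangential $2$-type. We give a short proof from the Gromov--Lawson--Chernysh theorem, in which the $H$-space axioms come from sliding arcs around a circle. It needs no Cerf theory and also works in dimension $5$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent For a closed manifold $M$, we write $\calR^+(M)$ for the space of its Riemannian metrics of positive scalar curvature (psc-metrics) with the $C^\infty$-topology. The purpose of this paper is to give a simple proof of the main theorem of \cite{Fre21}. We state it here for $\Spin$-manifolds. The version for arbitrary tangential $2$-types is Theorem~\ref{thm:main}.

\begin{thma}\label{thm:spin}
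Let $M$ be a closed connected $\Spin$-manifold of dimension $n\ge5$ whose class in $\Omega_n^{\Spin}(B\pi_1(M))$ is zero. Then $\calR^+(M)$ is a homotopy-associative, homotopy-commutative $H$-space.
\end{thma}

\begin{remark*}
For $n\ge6$ this is \cite[Theorem A]{Fre21}. In these dimensions our $H$-space is equivalent to Frenck's, see Proposition~\ref{prop:compare}.
\end{remark*}

\noindent Frenck's proof rests on the surgery map of \cite{Fre22}, which turns a cobordism class of cobordisms into a homotopy class of maps between spaces of psc-metrics. The hard part is to show that this map is well defined. To do so, one connects any two handle decompositions by Cerf theory, controls the indices on the way by the Hatcher--Igusa $2$-index theorem (this is where $n\ge6$ is needed), and follows the metrics through handle cancellations and through surgeries on the cobordism.

We never compare two handle decompositions. A single one reduces the problem to the manifold $\partial(V\times D^2)$, where $V$ has only handles of index at most $2$. This manifold is the double $dN$ of $N=V\times[-1,1]$, and every arc in $S^1$ gives a copy of $N$ in it. There is a psc-metric $h$ on $N$ which can be prescribed on any collection of disjoint copies of $N$ without changing the homotopy type of the space of metrics. In particular, the space $X$ of psc-metrics on $N$ that agree with $h$ near the boundary is equivalent to $\calR^+(dN)$. To multiply two elements of $X$, we deform $h$ until it contains two small copies of itself and replace these by the given elements. After passing to $dN$, an iterated product depends only on the isotopy class of a configuration of arcs in $S^1$. This gives all the axioms at once.

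The only substantial results that we quote for the proof are the Gromov--Lawson--Chernysh theorem and classical handle trading. Both are also ingredients of the surgery map.

Several of the ideas come from earlier work. Multiplying metrics by inserting them into little discs is Walsh's construction for spheres \cite{Wal14}; we replace the disc by a handlebody. Metrics such as $h$ are the right-stable metrics of Ebert and Randal-Williams, who proved their existence for $n\geq 6$ \cite[Theorem D]{ERW19}. We do not quote that theorem. Section~\ref{sec:stable} proves what we need by a condensed variant of their method of attaching handles and rounding corners. The same authors used cobordism categories to obtain infinite loop space structures on the invertible components of spaces of psc-metrics on suitable cylinders \cite{ERW22}. Decompositions of a closed manifold into two stable halves, doubles among them, were used by Ebert and Wiemeler \cite{EW24}. What we add is the observation that, on $\partial(V\times D^2)$, stability and isotopy extension already imply the $H$-space axioms.

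The proof occupies Sections~\ref{sec:surgery}--\ref{sec:calculus}. Section~\ref{sec:comparison}, which is not part of it, contains the comparison with Frenck's multiplication.

\section{Tangential structures and surgery}\label{sec:surgery}

\noindent Let $Q$ be a compact manifold with collared, possibly empty, boundary and let $b\in\calR^+(\partial Q)$. Then $\calR^+(Q)_b$ denotes the space of psc-metrics equal to $b+dt^2$ near $\partial Q$. If $A\subset Q$ is compact and $h$ is a psc-metric defined near $A$, then $\calR^+(Q;A,h)_b$ consists of those which also agree with $h$ near $A$. As in \cite{EF21}, conditions imposed near a set are topologised by taking the colimit over its neighbourhoods. An \emph{isotopy} of psc-metrics is a path of psc-metrics.

We work in the homotopy category, where weak equivalences are invertible. For closed $M$ the space $\calR^+(M)$ has the homotopy type of a CW complex \cite[Theorem 13]{Pal66}, so morphisms $\calR^+(M)^p\to\calR^+(M)$ are ordinary homotopy classes of maps. An \emph{$H$-space} is a space $X$ with a point $e$ and a morphism $\mu\colon X\times X\to X$ satisfying $\mu(e,\_)=\id=\mu(\_,e)$ in this category.

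Write $g_\circ$ for the unit round metric on a sphere. For $m\ge3$ and $\delta>0$, a \emph{torpedo metric} $g_\tor$ of radius $\delta$ is a rotationally symmetric metric on $\bbR^m$ as in \cite[Section 2.3]{EF21}. It equals $dr^2+\delta^2g_\circ$ outside a ball, and its scalar curvature is at least $(m-1)(m-2)\delta^{-2}$. We let $D^m$ be any larger concentric ball. The following strengthening of the surgery theorem of \cite{GL80} is due to Chernysh \cite{Che04,Che06}, see also \cite{Wal13}.

\begin{thm}[{\cite[Theorems 1.2 and 1.6]{EF21}, \cite[Section 2.2]{ERW22}}]\label{thm:chernysh}
Let $F$ be a compact manifold with a metric $g_F$ of product form near $\partial F$. Let $F\times\bbR^m\subset Q$, $m\ge3$, be an open embedding which meets $\partial Q$ in $\partial F\times\bbR^m$ and respects the collars. Suppose that $g_F+g_\tor$ is psc and that $b$ agrees with $g_F|_{\partial F}+g_\tor$ near $\partial F\times D^m$. Then the inclusion
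\[\calR^+(Q;F\times D^m,g_F+g_\tor)_b\longrightarrow\calR^+(Q)_b\]
is a weak equivalence.
\end{thm}

\noindent Let $M_1$ arise from a closed $n$-manifold $M_0$ by a surgery of index $k\le n-2$, that is, on $S^{k-1}\times D^{n-k+1}$. Cutting and pasting gives a morphism
\begin{multline}\label{eq:surgery}
\calR^+(M_0)\xleftarrow{\ \simeq\ }\calR^+(M_0;S^{k-1}\times D^{n-k+1},g_\circ+g_\tor)\\
\cong\calR^+(M_1;D^k\times S^{n-k},g_\tor+g_\circ)\longrightarrow\calR^+(M_1).
\end{multline}
By Theorem~\ref{thm:chernysh} it is an equivalence if $3\le k\le n-2$.

\begin{definition}
Let $\theta\colon B\to B\ort(n+2)$ be a fibration. A \emph{$\theta$-structure} on a manifold of dimension at most $n+2$ is a lift along $\theta$ of the classifying map of its stabilised tangent bundle. A closed $n$-manifold $M$ is \emph{nullcobordant in its tangential $2$-type} if, for some $\theta$, it is the boundary of a compact $\theta$-manifold $W$ such that $M\to B$ is $2$-connected.
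\end{definition}

\noindent In \cite{Fre21} the map $\theta$ is also required to be $2$-coconnected, which we will not need. Theorem~\ref{thm:spin} is the case $B=B\Spin(n+2)\times B\pi_1(M)$.

A \emph{$2$-handlebody} is a compact manifold built from handles of index at most $2$. Corners of products are always rounded. The next proposition is standard differential topology.

\begin{prop}\label{prop:model}
Let $M$ be connected, of dimension $n\ge5$, and nullcobordant in its tangential $2$-type. Then there is an $(n-1)$-dimensional $2$-handlebody $V$ such that $M$ arises from $\partial(V\times D^2)$ by surgeries of indices $3\le k\le n-2$. In particular,
\[\calR^+(M)\simeq\calR^+(\partial(V\times D^2)).\]
\end{prop}

\begin{proof}
Discard the closed components of $W$. Since $\dim W\ge6$, every element in the kernel of $\pi_i(W)\to\pi_i(B)$, $i=1,2$, is represented by an embedded sphere. Its normal bundle is stably trivial of rank greater than $i$, so the element can be killed by a surgery that preserves the $\theta$-structure. The map $\pi_1(W)\to\pi_1(B)\cong\pi_1(M)$ is a surjection of finitely presented groups, so finitely many surgeries make it an isomorphism. Now $\pi_2(W,M)$ is a finitely generated $\mathbb Z[\pi_1(M)]$-module and a quotient of $\pi_2(W)$. As $\pi_2(M)\to\pi_2(B)$ is onto, its generators lift to the kernel of $\pi_2(W)\to\pi_2(B)$. After killing these lifts, $(W,M)$ is $2$-connected.

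By handle trading \cite[Theorem 3]{Wall71}, a $2$-connected pair $(W,M)$ with $\dim W\ge6$ has a handle decomposition relative to $M$ with no handles of index at most $2$. Turned upside down, it builds $W$ from a connected $2$-handlebody $U$ by attaching handles of indices $3,\dots,n-2$.

It remains to write $U$ as a product. The union $U_1$ of its $0$- and $1$-handles is determined by a graph and an orientation character, so $U_1=V_1\times D^2$ for a manifold $V_1$ with the same handles. By general position, $\partial V_1\times\{0\}\subset\partial U_1$ induces an isomorphism of fundamental groups. Hence the attaching link of the $2$-handles is homotopic to an embedded link in $\partial V_1$, which has dimension at least $3$. The two links are isotopic because $\dim\partial U_1\ge5$. The normal bundle of the new link in $\partial V_1$ is orientable, hence trivial. Since $n-3\ge2$, the map $\ort(n-3)\to\ort(n-1)$ is onto on $\pi_0$ and $\pi_1$, so the given framing is homotopic to the stabilisation of a framing in $\partial V_1$. Attaching $2$-handles to $V_1$ along this framed link gives $V$ with $U\cong V\times D^2$.
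\end{proof}

\section{Stable metrics}\label{sec:stable}

\begin{definition}[cf.\ \cite{ERW19}]
Let $A$ be a compact subset of an $n$-manifold and let $h$ be a psc-metric defined near $A$. We call $(A,h)$ \emph{stable} if
\[\calR^+(Q;A,h)_b\longrightarrow\calR^+(Q)_b\]
is a weak equivalence for every compact $n$-manifold $Q$, every $b$, and every embedding of a neighbourhood of $A$ into $\inter Q$.
\end{definition}

\noindent A metric $h\in\calR^+(N)_g$ on a compact manifold $N$ is always continued as a cylinder over a small exterior collar. Embeddings of $N$ are understood to include this collar; such an extension is unique up to isotopy. Then
\[\calR^+(Q;N,h)_b=\calR^+(Q\setminus\inter N)_{g\amalg b},\]
and stability of $h$ is right-stability in the sense of \cite{ERW19}.

Stability is unaffected by an isotopy from $h$ to $h'$ with compact support in $\inter A$. Indeed, replacing $h$ by $h'$ identifies the two subspaces, and the isotopy is a homotopy between their inclusions.

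Call a psc-metric on a cylinder $L\times[0,1]$ \emph{trivial} if it is isotopic to a product $g+dt^2$ through metrics that are fixed near the ends. Gluing a trivial metric to a boundary induces a weak equivalence of spaces of psc-metrics, since for a product this just lengthens the collar \cite[Lemma 2.1 and Corollary 2.2]{BERW}.

\begin{lem}\label{lem:sandwich}
Let $h$ be a psc-metric on $N^+=N\cup(\partial N\times[0,1])$ which is trivial on $\partial N\times[0,1]$. If $(A,h)$ is stable for some compact $A$ with $N\subset A\subset N^+$, then $(N,h)$ and $(N^+,h)$ are stable.
\end{lem}

\begin{proof}
Every embedding $N\to\inter Q$ extends to $N^+$. Consider the inclusions
\[\calR^+(Q;N^+,h)_b\to\calR^+(Q;A,h)_b\to\calR^+(Q;N,h)_b\to\calR^+(Q)_b.\]
The composite of the first two glues in a trivial metric, so it is a weak equivalence. The composite of the last two is one by assumption. Thus the middle map has a left and a right inverse in the homotopy category, and all three maps are weak equivalences.
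\end{proof}

\begin{cor}\label{cor:move}
Let $h\in\calR^+(N)_g$ be stable and let $g'$ be isotopic to $g$. Then there is a stable metric in $\calR^+(N)_{g'}$ with a cylindrical collar of any prescribed length.
\end{cor}

\begin{proof}
Choose a smooth path $g_u$, $u\in[0,1]$, from $g$ to $g'$. The metric $g_{f(t)}+dt^2$ is psc whenever $|f'|$ and $|f''|$ are small enough (\cite{Gaj87}, see \cite[Section 2.2]{EF21}). Let $G$ be such a metric, with $f$ rising from $0$ to $1$ and constant near the ends, and let $G^\op$ be its reflection. Both $G\cup G^\op$ and $G^\op\cup G$ are trivial: deform the defining function linearly to its value at the ends. By Lemma~\ref{lem:sandwich}, $h\cup G\cup G^\op$ is stable. This metric lies between $h\cup G$ and $h\cup G\cup G^\op\cup G$, so $h\cup G$ is stable by the same lemma. The lemma also allows us to add any cylinder.
\end{proof}

\begin{prop}\label{prop:stable}
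A compact $n$-manifold built from handles of index at most $n-3$ carries a stable psc-metric of product form near the boundary.
\end{prop}

\begin{proof}
We use induction, starting from the empty manifold. Let $h\in\calR^+(N)_g$ be stable, put $L=\partial N$, and let $N'$ arise by attaching a $k$-handle along $S^{k-1}\times\bbR^m\subset L$, where $m=n-k\ge3$. For $k=0$ we add a torpedo disc and apply Theorem~\ref{thm:chernysh}, so let $k\ge1$. That theorem will give a stable set with a corner. We round the corner in a two-dimensional factor, whose curvature is absorbed by a small sphere $S^{m-1}$.

\smallskip\noindent\emph{Step 1: data in the plane.} Take the rectangle $R=[-5,5]\times[-3,3]$ with coordinates $(y,s)$ and bend it through a right angle into the $(r,t)$-plane (Figure~\ref{fig:corner}). That is, fix an embedding $\psi\colon R\to(-6,5]^2$ such that
\begin{itemize}
\item $\psi(y,s)=(y,s)$ near $y=5$ and $\psi(y,s)=(s,-y)$ near $y=-5$, and only these two ends meet the lines $r=5$ and $t=5$;
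\item the broken line $\{\min(r,t)=0\}\cap(-6,5]^2$ lies in $\psi(\{|s|<1\})$, and $\psi(\{s=0\})$ is this line with its corner rounded.
\end{itemize}
Fix a smooth function $\lambda\colon[-3,3]\to[0,1]$ equal to $1$ near $\pm2$ and to $0$ near $[-1,1]\cup\{\pm3\}$. For $w=u\lambda(s)+v$ with $u,v\ge0$ and $u+v\le1$, put
\[\gamma_w=(1-w)\,\psi^*(dr^2+dt^2)+w\,(dy^2+ds^2).\]
These metrics on $R$ all agree near $y=\pm5$. They form a compact family, so we can choose $\delta>0$ such that all their scalar curvatures exceed $-2\delta^{-2}$. Let $Z=S^{k-1}\times S^{m-1}$ carry the metric $g_Z=g_\circ+\delta^2g_\circ$. Then every $g_Z+\gamma_w$ is psc.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.36]
\fill[gray!20] (-5,-5)--(6,-5)--(6,0)--(0,0)--(0,6)--(-5,6)--cycle;
\draw[thick] (6,0)--(0,0)--(0,6);
\draw[dashed,rounded corners=4pt] (6,2)--(2,2)--(2,6);
\draw[dashed,rounded corners=4pt] (6,-2)--(-2,-2)--(-2,6);
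\node at (-3.6,-3.6) {$A$};
\node[right] at (6,2) {$s=2$};
\node[right] at (6,-2) {$s=-2$};
\node[right] at (6,0) {$t=0$};
\node[above] at (0,6) {$r=0$};
\end{tikzpicture}
\caption{The corner of $A$ and two curves of constant $s$.}\label{fig:corner}
\end{figure}

\smallskip\noindent\emph{Step 2: a stable set with a corner.} Give $\bbR^m$ a torpedo metric of radius $\delta$. Shift its radial coordinate $r$ so that the metric is cylindrical for $r\ge-6$, and let $D^m=\{r\le0\}$. By Theorem~\ref{thm:chernysh} for $L$ and Corollary~\ref{cor:move}, we may assume that $g=g_\circ+g_\tor$ on $S^{k-1}\times\{r\le6\}$ and that $h=g+dt^2$ on a collar $L\times[-6,0]$. Give $D^k$ a metric $g_D$ of non-negative curvature which equals $g_\circ+dt^2$ on a collar $S^{k-1}\times[0,6]$, with the boundary at $t=0$. Form the open manifold
\[E=N\cup\bigl(L\times[0,6)\bigr)\cup\bigl(D^k\times\{r<6\}\bigr),\]
where the last two pieces overlap in $S^{k-1}\times[0,6)\times\{r<6\}$. The metrics $h$, $g+dt^2$ and $g_D+g_\tor$ combine to a psc-metric $h_0$ on $E$. Put
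\[A=N\cup(D^k\times D^m).\]
Then $(A,h_0)$ is stable, because both inclusions
\[\calR^+(Q;A,h_0)_b\longrightarrow\calR^+(Q;N,h)_b\longrightarrow\calR^+(Q)_b\]
are weak equivalences. For the first, apply Theorem~\ref{thm:chernysh} to $Q\setminus\inter N$ with $F=D^k$. The second is the inductive hypothesis.

\smallskip\noindent\emph{Step 3: rounding the corner.} The manifold $E$ contains $Z\times(-6,6)^2$, on which $h_0=g_Z+dr^2+dt^2$ and $A=\{\min(r,t)\le0\}$. Put
\[L_0=L\setminus\bigl(S^{k-1}\times\{r<5\}\bigr),\qquad L_1=\bigl(D^k\setminus(S^{k-1}\times[0,5))\bigr)\times S^{m-1}.\]
The three pieces $L_0\times\{|t|\le3\}$, $Z\times\psi(R)$ and $L_1\times\{|r|\le3\}$ of $E$ fit together to a product $L'\times[-3,3]$, where $L'=L_0\cup(Z\times[-5,5])\cup L_1$. Its second coordinate $s$ equals $t$ on the first piece and $r$ on the last. The compact region $N_s\subset E$ bounded by $L'\times\{s\}$ is diffeomorphic to $N'$. We have $\partial A\subset\{|s|<1\}$ and $N_{-2}\subset A\subset N_2$.

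On the two outer pieces $h_0$ is a cylinder metric with respect to $s$, and on the middle piece it is $g_Z+\gamma_0$. Replacing $\gamma_0$ by $\gamma_w$ gives psc-metrics $h_w$ on $L'\times[-3,3]$, and $h_1$ is a cylinder metric. The metrics $h_{u\lambda}$ extend by $h_0$ to $E$. They form an isotopy from $h_0$ to $h_\lambda$ that is constant near $\partial A$, so $(A,h_\lambda)$ is stable. The isotopy $h_{(1-v)\lambda+v}$, $v\in[0,1]$, shows that $h_\lambda$ is trivial on $L'\times[-2,2]$. By Lemma~\ref{lem:sandwich}, $h_\lambda$ is a stable metric on $N_{-2}\cong N'$.
\end{proof}

\section{A calculus of embeddings}\label{sec:calculus}

\noindent Fix a compact $n$-manifold $N$ with a stable metric $h\in\calR^+(N)_g$, and put $X=\calR^+(N)_g$. Let $j=(j_1,\dots,j_p)$ be an embedding of $p\ge0$ disjoint copies of $N$ into $\inter Q$. A metric on $Q$ is \emph{standard on $j$} if it agrees with $(j_i)_*h$ near $j_i(N)$ for each $i$. Applying stability to one copy at a time shows that the standard metrics include into $\calR^+(Q)_b$ by a weak equivalence.

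Hence every $q\in\calR^+(Q)_b$ is isotopic to a standard metric $q'$, which is unique up to isotopy through standard metrics. For $x_1,\dots,x_p\in X$, let $q'[x_1,\dots,x_p]$ be obtained from $q'$ by replacing $(j_i)_*h$ with $(j_i)_*x_i$ for each $i$. This defines a homotopy class
\[\langle q,j\rangle\colon X^p\longrightarrow\calR^+(Q)_b,\qquad(x_1,\dots,x_p)\longmapsto q'[x_1,\dots,x_p].\]

\begin{lem}\label{lem:calculus}\leavevmode
\begin{enumerate}
\item The class $\langle q,j\rangle$ depends only on the isotopy classes of $q$ and $j$.
\item Let $j'=(j'_1,\dots,j'_{p'})$ be an embedding of $p'\ge0$ copies of $N$ into $\inter N$. Substituting $\langle h,j'\rangle\colon X^{p'}\to X$ into the $i$-th variable of $\langle q,j\rangle$ gives $\langle q,j''\rangle$, where $j''$ arises from $j$ by replacing $j_i$ with $j_ij'_1,\dots,j_ij'_{p'}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For $q$ this holds by construction. By isotopy extension, an embedding isotopic to $j$ has the form $fj$, where $f$ is a diffeomorphism of $Q$ that is isotopic to the identity relative to a neighbourhood of $\partial Q$. Then $f_*q'$ is standard on $fj$ and isotopic to $q$. Hence $\langle q,fj\rangle=f_*\circ\langle q,j\rangle=\langle q,j\rangle$.

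(2) Let $h'\in X$ be isotopic to $h$ and standard on $j'$. Inserting $h'$ into $q'$ in the $i$-th place gives a metric that is isotopic to $q$ and standard on $j''$. With these representatives the two maps are equal.
\end{proof}

\begin{thm}\label{thm:main}
Let $M$ be a closed manifold of dimension $n\ge5$ which is nullcobordant in its tangential $2$-type. Then $\calR^+(M)$ is a homotopy-associative, homotopy-commutative $H$-space.
\end{thm}

\begin{proof}
The components of $M$ correspond to those of $B$, so each of them satisfies the hypothesis. Since $\calR^+(M)$ is the product of the spaces of metrics on the components, we may assume that $M$ is connected.

Take $V$ as in Proposition~\ref{prop:model} and put $N=V\times[-1,1]$. This is a $2$-handlebody and $2\le n-3$, so Proposition~\ref{prop:stable} gives a stable metric $h$ on $N$. Consider the embedding
\[\iota\colon N\longrightarrow V\times S^1\subset\partial(V\times D^2),\qquad\iota(v,t)=(v,\exp(it)).\]
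There is a diffeomorphism $V\times D^2\cong N\times[0,1]$ that takes $\iota$ to the inclusion of $N\times\{0\}$. Thus $\partial(V\times D^2)$ is the double $dN$, and $\iota$ is the inclusion of one half. Put $e=h\cup h\in\calR^+(dN)$. The map
\[c=\langle e,\iota\rangle\colon X\longrightarrow\calR^+(dN),\qquad x\longmapsto x\cup h,\]
is a weak equivalence because $h$ is stable on the other half. So $X\simeq\calR^+(M)$, and it suffices to construct the multiplication on $X$.

Let $\sigma\colon V\to\inter V$ be an embedding that shrinks a collar and so is isotopic to the identity. Define
\[j_\pm\colon N\to\inter N,\quad j_\pm(v,t)=\bigl(\sigma(v),\tfrac t4\pm\tfrac12\bigr),\qquad\text{and}\qquad\mu=\langle h,(j_-,j_+)\rangle\colon X\times X\to X.\]

Call an embedding of several copies of $N$ into $dN$ \emph{straight} if each component has the form $(v,t)\mapsto(\sigma^l(v),\exp(i(\alpha t+\beta)))$ with $l\ge0$ and $\alpha>0$, and the corresponding arcs in $S^1$ are disjoint. Two straight embeddings whose arcs have the same cyclic order are isotopic: deform each $\sigma^l$ to the identity and slide the arcs. For one or two arcs there is only one cyclic order. Writing $\tau$ for the map that swaps the factors of $X\times X$, Lemma~\ref{lem:calculus} therefore gives
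\begin{align*}
c\circ\mu(h,\_)&=\langle e,\iota j_+\rangle=\langle e,\iota\rangle=c,\\
c\circ\mu(\_,h)&=\langle e,\iota j_-\rangle=\langle e,\iota\rangle=c,\\
c\circ\mu\circ\tau&=\langle e,(\iota j_+,\iota j_-)\rangle=\langle e,(\iota j_-,\iota j_+)\rangle=c\circ\mu,\\
c\circ\mu\circ(\mu\times\id)&=\langle e,(\iota j_-j_-,\iota j_-j_+,\iota j_+)\rangle\\
&=\langle e,(\iota j_-,\iota j_+j_-,\iota j_+j_+)\rangle=c\circ\mu\circ(\id\times\mu).
\end{align*}
Cancelling the equivalence $c$ shows that $\mu$ has unit $h$ and is commutative and associative in the homotopy category.
\end{proof}

\section{Comparison to Frenck's multiplication}\label{sec:comparison}

\noindent Let $n\ge6$, let $M$ be connected, let $\theta$ be its tangential $2$-type and let $W$ be a $\theta$-nullcobordism. The $H$-space of \cite[Theorem 3.1]{Fre21} has multiplication $\mu_W=\calS(W^\op\amalg W^\op\amalg W)$ and unit $e_W=\calS(W)$, where $\calS$ is the surgery map of \cite{Fre22}. Since these are defined in terms of $\calS$, the comparison has to use its properties. The morphism $\calS(T)$ depends only on the relative $\theta$-cobordism class of $T$. If $T$ is built from handles of index at most $n-2$, it is the composite of the corresponding morphisms \eqref{eq:surgery}.

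\begin{prop}\label{prop:compare}
The $H$-space $(X,\mu,h)$ of Theorem~\ref{thm:main} is equivalent to $(\calR^+(M),\mu_W,e_W)$.
\end{prop}

\begin{proof}
The manifold $U=V\times D^2$ inherits a $\theta$-structure. The map $dN\to B$ is $2$-connected, because $M$ arises from $dN$ by $\theta$-surgeries of indices $3,\dots,n-2$. By \cite[Lemma B and Section 3]{Fre21} we may therefore replace $(M,W)$ with $(dN,U)$.

Choose disjoint round discs $D_\pm\subset\inter D^2$ and remove from $U$ the interiors of its two copies $\sigma(V)\times D_\pm$. This leaves a $\theta$-cobordism $P\colon dN\amalg dN\leadsto dN$. A cylinder over $dN$ is cobordant to $U^\op\amalg U$ \cite[Proposition 2.6]{Fre21}. Applying this to the two incoming collars shows that $P$ is cobordant to $U^\op\amalg U^\op\amalg U$, so $\mu_U=\calS(P)$.

Join $D_-$ and $D_+$ by a band that misses the arcs defining $\iota$. Up to collars, $P$ consists of the product of $V$ with this band, and each $k$-handle of $V$ contributes a $(k+1)$-handle to $P$. These handles have index at most $3$ and are attached away from the two incoming copies of $\iota(N)$. Those copies survive to the outgoing boundary, where up to isotopy they form a straight embedding $j$.

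By Theorem~\ref{thm:chernysh} in the complement of the two copies, each surgery can be performed on a background metric that stays standard on them. It then commutes with the insertion of $x_1,x_2\in X$. Starting from the background $e\amalg e$, we obtain
\[\mu_U\circ(c\times c)=\langle q,j\rangle\qquad\text{for some }q\in\calR^+(dN).\]
Add a third arc to get a straight embedding $(j_0,j)$, and choose $e'$ isotopic to $e$ and standard on it. Since $\langle e,j_0\rangle=c$ is an equivalence, $q$ is isotopic to $e'[a,h,h]$ for some $a\in X$. Writing $\mu$ as juxtaposition, we conclude that
\[\mu_U(c(x_1),c(x_2))=e'[a,x_1,x_2]=c(ax_1x_2)\]
as homotopy classes of maps in $(x_1,x_2)$. Choose $u\in X$ with $c(u)$ isotopic to $e_U$. As $e_U$ is the unit of $\mu_U$, the product $au$ is isotopic to $h$. Hence $x\mapsto c(ux)$ is an equivalence that takes $h$ to the component $e_U$ and $\mu$ to $\mu_U$.
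\end{proof}

\end{document}
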